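# Voter model percolation: a polynomial rate under fast stirring and a phase transition in dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\alpha_c(\mathsf v)$ be the percolation threshold of the stationary voter model with stirring rate $\mathsf v$ on $\mathbb Z^d$. Astoquillca, Severo, Szabó and Valesin proved that it converges to the Bernoulli site threshold $p_c$ as $\mathsf v\to\infty$. We show that the error is at most $\mathsf v^{-3/4+o(1)}$ for $d=3$ and $\mathsf v^{-1+o(1)}$ for $d\ge4$. We also show that, for every $\mathsf v\ge0$, $\alpha_c(\mathsf v)<1$ if $d\ge3$ and $\alpha_c(\mathsf v)>0$ if $d\ge4$. For $\mathsf v=0$ this settles the four-dimensional case of a problem left open by Ráth and Valesin.

## 1. Results

In the voter model with stirring on $\mathbb Z^d$, $d\ge3$, each site copies the opinion (0 or 1) of a uniformly chosen neighbour at rate 1. Each edge exchanges its two opinions at rate $\mathsf v/2d$. Started from independent Bernoulli($\alpha$) opinions, the process converges to a stationary measure $\mu_{\alpha,\mathsf v}$. These measures are ergodic and increasing in $\alpha$, and interchanging 0 and 1 replaces $\alpha$ by $1-\alpha$ [A, ASSV]. Let $\alpha_c(\mathsf v)$ be the threshold for nearest-neighbour percolation of the ones.

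**Previous results.** The question whether $0<\alpha_c(0)<1$ goes back to [LS, BLM]. The best results I know of are the following.

- Ráth and Valesin [RV1] proved $0<\alpha_c(0)<1$ for $d\ge5$. For $d=3,4$ they treated sufficiently spread-out models (see also [RV2]) and left the nearest-neighbour model open.
- Astoquillca, Severo, Szabó and Valesin [ASSV] proved $\alpha_c(\mathsf v)\to p_c$ for $d\ge3$, without a rate. Hence $0<\alpha_c(\mathsf v)<1$ for large $\mathsf v$.

**Theorem 1.** *Let $d\ge3$ and $0<\theta<\min(1,d/4)$. There is $C=C(d,\theta)$ such that for all $\mathsf v\ge0$,*
$$|\alpha_c(\mathsf v)-p_c|\le C(1+\mathsf v)^{-\theta}.$$

**Theorem 2.** *Let $\mathsf v\ge0$. If $d\ge4$, then $0<\alpha_c(\mathsf v)<1$. If $d=3$, then $\alpha_c(\mathsf v)<1$.*

We do not prove $\alpha_c(\mathsf v)>0$ for $d=3$ and small $\mathsf v$, nor a lower bound on $|\alpha_c(\mathsf v)-p_c|$.

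Theorem 1 follows from two further results. Identify a configuration with its set of ones, and write $\preceq$ for stochastic domination. Let $\omega_p$ be Bernoulli site percolation. Let $\mathcal D(n,K)$ be an independent union of boxes $B(x,r)=x+[-r,r]^d$, in which each box with $x\in\mathbb Z^d$ and integer $r\ge n$ is present independently with probability $r^{-K}$. Put
$$\varepsilon=1/(1+\mathsf v).$$

**Theorem 3.** *Fix $\theta$ as above, $\alpha_0\in(0,1/2)$ and $K<\infty$. For small $\varepsilon$ and all $\alpha\in[\alpha_0,1-\alpha_0]$, with $\delta=\varepsilon^\theta$ and $n=\lceil1/\varepsilon\rceil$,*
$$\omega_{\alpha-\delta}\setminus\mathcal D(n,K)\ \preceq\ \mu_{\alpha,\mathsf v}\ \preceq\ \omega_{\alpha+\delta}\cup\mathcal D(n,K).$$

**Theorem 4.** *There is $K=K(d)$ such that, for all large $n$, the set $\omega_{p_c-1/n}\cup\mathcal D(n,K)$ does not percolate and the set $\omega_{p_c+1/n}\setminus\mathcal D(n,K)$ percolates.*

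Together they give $|\alpha_c(\mathsf v)-p_c|\le\varepsilon^\theta+\varepsilon$ for small $\varepsilon$, which proves Theorem 1. Neighbouring opinions have covariance at least $c\varepsilon$, so for $d\ge4$ the limiting exponent 1 in Theorem 3 is optimal.

**Methods and credit.** The proof of Theorem 2 uses the tree embeddings of [R]. It is guided by the link with super-Brownian motion pointed out in [RV1], and by the disconnectedness results of Tribe and Perkins [T, P]. Theorem 4 uses an Aizenman–Grimmett interpolation [AG] in the multiscale style of [DGRS], with arguments from [C] and [BT]. For Theorem 3 we write the voter model exactly as a mixture of product measures with a random density field, an idea used for other models in [DFG]. We then steer this field into a window of width about $\sqrt\varepsilon$, and absorb its remaining fluctuations at a cost of second order.

## 2. Preliminaries

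We write $|x|$ for the sup norm, $B_r=B(0,r)$, $\partial B(x,r)=\{y:|y-x|=r\}$, and $F^{+r}$ for the $r$-neighbourhood of a set $F$. Sites with $|x-y|=1$ are $*$-adjacent. Constants $c,C$ may change from line to line.

After a linear time change, each edge *rings* at rate 1. At a ring, the opinions are exchanged with probability $(1-\varepsilon)/2$, each of the two possible copies occurs with probability $\varepsilon/2$, and otherwise nothing happens.

Let $(\xi_t)_{t\in\mathbb R}$ be the stationary process. Tracing the opinion at $(x,0)$ backwards gives a walker $Y^x$ with $\xi_0(x)=\xi_{-t}(Y^x_t)$. The walkers up to time $t$ are independent of $\xi_{-t}$. Each walker crosses each edge at rate $1/2$; let $P_t$, $p_t$ and $G$ be its semigroup, kernel and Green function. Two walkers move independently while they are at distinct, non-neighbouring sites. Let $\tau_{xy}$ be their coalescence time.

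We use two standard estimates.

*Freedman's inequality* [K, Theorem 26.17]. A martingale with jumps at most $C\sigma$ and predictable quadratic variation at most $C\sigma^2$ moves by more than $\lambda\sigma$ with probability at most $2e^{-c\lambda}$, for $\lambda\ge1$.

*Nash's bound* [CKS]. Consider a chain on $\mathbb Z^m$, $m\ge3$, with at most three sites removed. Suppose its rates are bounded and symmetric, and at least $c$ between neighbours. Then its kernel is at most $C(1+t)^{-m/2}$. We may also allow killing, and deterministic partial injections between such state spaces at discrete times. Indeed, these operations contract every $\ell^p$ norm. So Nash's inequality gives $\frac d{dt}\|f_t\|_2^2\le-c\|f_t\|_2^{2+4/m}$ when $\|f_0\|_1\le1$, both for the evolution and for its adjoint.

**Lemma 2.1.** *Let $\varepsilon\in[0,1]$. Condition on the trajectories of at most three walkers, including which jumps are exchanges, and let $N_u$ count their jumps. For another walker $Y^y$:*

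*(a) the probability that it is at a given site at time $t$ and has not coalesced with them is at most $C(1+t)^{-d/2}$;*

*(b) the probability that it first coalesces with them in $(t,t']$ is at most $C\int_t^{t'}(1+u)^{-d/2}(du+dN_u)$.*

*Proof.* The Poisson instructions that cannot move the conditioned walkers keep their law. So $Y^y$ crosses each edge between unoccupied sites at rate $1/2$, and is killed at a bounded rate next to an occupied site. When a conditioned walker jumps onto it, it is killed or exchanged. Nash's bound gives (a), and summing the killing terms gives (b). ∎

For pure stirring ($\varepsilon=0$), neighbours $x,y$ and $u\ge1$, it follows that
$$\big\|\mathrm{law}(Y^x_u,Y^y_u)-p_u(x,\cdot)\otimes p_u(y,\cdot)\big\|_{TV}\le Cu^{-1/4}.\tag{2.1}$$
Indeed, by (a) the walkers are neighbours at some time after $\sqrt u$ with probability $O(u^{-1/4})$. Their mean displacement at time $\sqrt u$ is $O(u^{1/4})$, which changes the law of independent walks at time $u$ by $O(u^{-1/4})$.

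The next lemma is a sequential form of the domination theorem of [LSS].

**Lemma 2.2.** *Let $X_1,X_2,\dots$ be independent. Let $(E_z)$ be events with $\mathbb P(E_z)<q^m$. Suppose each event depends on at most $m$ variables, and each variable is used by at most $m$ events. Then there are events $F_j\in\sigma(X_1,\dots,X_j)$ with $\mathbb P(F_j\mid X_1,\dots,X_{j-1})\le mq$ such that, almost surely, $E_z$ implies $F_j$ for some $X_j$ used by $E_z$.*

*Proof.* Let $F_j$ be the event that revealing $X_j$ multiplies the conditional probability of some $E_z$ by more than $1/q$. Markov's inequality gives the bound. A conditional probability that starts below $q^m$ cannot reach 1 in $m$ steps without such an increase. ∎

The indicators of the $F_j$ are dominated by independent Bernoulli($mq$) variables, which has the following consequence.

**(S)** Partition $\mathbb Z^d$ into cubes of side $R$. Suppose each cube $Q$ is marked with probability less than $q^{7^d}$, by an event depending on independent variables located in $Q^{+3R}$. Then the $20R$-neighbourhood of the marked cubes is dominated by a union of independent boxes of radius $25R$, one per cube, each present with probability $7^dq$.

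## 3. Proof of Theorem 2

In this section constants depend on $d$ and $\mathsf v$. Let $\mathbb H=\mathbb Z^d$ if $d\ge4$, and $\mathbb H=\mathbb Z^2\times\{0\}$ if $d=3$. Its dimension $m$ satisfies $m\le2(d-2)$.

**Proposition 3.1.** *There are $L$ and $\alpha>0$ such that, for every $N$, the $\mu_{\alpha,\mathsf v}$-probability that a $*$-path of ones in $\mathbb H$ joins $B_{6^NL-1}$ to $\partial B_{2\cdot6^NL}$ is at most $2^{-2^N}$.*

This implies Theorem 2. For $d\ge4$ it gives $\alpha_c\ge\alpha$. For $d\ge3$, it shows that a $*$-circuit of ones surrounds $B_r$ in the coordinate plane with probability at most $\sum_{j\ge r}Ce^{-j^c}$, which is less than 1 for large $r$. By planar duality the zeros percolate, so $\alpha_c\le1-\alpha$.

### 3.1 Two coalescence classes do not percolate

For $*$-adjacent $x,y\in\mathbb H$, put $\mathcal K_t=\{z\in\mathbb H:\tau_{zx}\wedge\tau_{zy}\le t\}$ and $\mathcal K=\bigcup_t\mathcal K_t$.

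**Lemma 3.2.** *The $*$-component of $x$ in $\mathcal K$ is almost surely finite.*

*Proof.* Walkers must become neighbours before they coalesce, so $\mathbb P(\tau_{zx}\le t)\le C\int_0^{t+1}p_{2u}(x,z)\,du$. Summing over $z\in\mathbb H$ gives $\mathbb E|\mathcal K_t|\le Ct^{d/2-1}$ for $t\ge1$.

Let $X_t$ count the $*$-adjacent pairs $z\in\mathcal K_t$, $z'\in\mathcal K\setminus\mathcal K_t$. Apply Lemma 2.1(b) to $z'$ given $Y^x,Y^y,Y^z$. Since their jump rates after time $t$ are bounded,
$$\mathbb EX_t\le Ct^{1-d/2}\,\mathbb E|\mathcal K_t|\le C.$$
Let $(\mathcal F_t)$ be the filtration of the walkers. We claim that
$$\mathbb P(X_t=0\mid\mathcal F_t)\ge\exp\big(-C\,\mathbb E[X_t\mid\mathcal F_t]\big).\tag{3.1}$$
The event $F$ that the component is finite contains $\{X_t=0\}$. So (3.1) and Fatou's lemma give $\limsup_t\mathbb P(F\mid\mathcal F_t)>0$ almost surely, and Lévy's zero–one law gives $\mathbb P(F)=1$.

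To prove (3.1), call $Y^x,Y^y$ red. Call blue the finitely many walkers started from the outer $*$-boundary of $\mathcal K_t$ in $\mathbb H$. For $u\ge t$ put
$$h_u=G(\cdot,Y^x_u)+G(\cdot,Y^y_u),\qquad M_u=\sum_{z\text{ blue}}h_u(Y^z_u).$$
Walkers at $a$ and $b$ coalesce with probability at least $cG(a,b)$, so $M_t\le C\,\mathbb E[X_t\mid\mathcal F_t]$. Let $\Phi_u=e^{-\beta M_u}$ until the first red–blue coalescence, and $\Phi_u=0$ afterwards. It suffices to show that $\Phi$ is a submartingale for a large constant $\beta$.

If no blue walker neighbours a red one, then $M$ has zero drift, and $\Phi$ has nonnegative drift by convexity.

Otherwise, the transitions on edges touching a red site have bounded total rate, and contribute at least $-C\Phi$ to the drift. The function $h_u$ is harmonic off the red sites. By transience, its common value at the red sites exceeds all its other values by at least $c$. The remaining transitions, which omit exactly the blue steps onto red sites, therefore give $M$ a drift at most $-c/2$. By convexity they contribute at least $\beta c\Phi/2$. A large $\beta$ makes the total nonnegative. ∎

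Let $\psi(k)$ be the maximum over $y$ of the probability that this component reaches $\partial B(x,k)$. By the lemma, $\psi(k)\to0$.

### 3.2 One box

**Lemma 3.3.** *For every $K$ there are $L,T$ and events $\mathcal E(o,R)$, for $o\in\mathbb Z^d$ and $R\in\{4L,8L,16L,\dots\}$, with the following properties. Write $\zeta=\xi_{-T}$ and $S=\sum_{x\in B(o,R)}\zeta(x)$.*

*(i) If $\xi_0\cap\mathbb H\cap B(o,2L)$ contains a $*$-connected set $\Gamma$ of diameter at least $L$, then some $\mathcal E(o,R)$ occurs.*

*(ii) Given $\zeta$, the event $\mathcal E(o,R)$ depends only on the instructions on edges touching $B(o,R)$ during $[-T,0]$.*

*(iii) $\mathbb P(\mathcal E(o,R)\mid\zeta)\le e^{-KR/L}(1+S/L^2)^3$.*

*Proof.* Take large integers $\Lambda,k$, a large power $T$ of 4, and $L=\Lambda\sqrt T$. Let $t_0=0$, $t_i=2^{i-1}$ for $1\le i\le n$, with $t_n=T$. Put $\ell_i=\frac L{20}(t_{i+1}/T)^{1/4}$, so that $\sum_{i<n}\ell_i<L/2$.

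A *witness* consists of $*$-adjacent sites $x,y\in\xi_0\cap\mathbb H\cap B(o,2L)$ with one of the following properties.

- *Type $i$, for $0\le i<n$:* $\tau_{xy}>t_i$, and $Y^x$ moves more than $\ell_i$ from $Y^x_{t_i}$ during $[t_i,t_{i+1}]$.
- *Type A:* $\tau_{xy}>T$, and a $*$-path in $\mathcal K_{T/2}$ joins $x$ to $\partial B(x,k)$.
- *Type B:* $\tau_{xy}>T$, and some $z\in\xi_0\cap\mathbb H\cap B(x,k)$ is not in $\mathcal K_{T/2}$.

For types A and B we also require all the walkers involved (those from $x$, $y$, and the path or $z$) to stay in $B(o,4L)$ until time $T$. The *radius* of a witness is the least allowed $R$ such that its walkers stay in $B(o,R)$ until time $T$. Let $\mathcal E(o,R)$ be the event that a witness of radius $R$ exists. Then (ii) holds.

For (i), suppose there is no witness of any type $i$. Suppose the walkers from $\Gamma$ have not all coalesced by time $t_i$. Since $\Gamma$ is connected, each class of $\Gamma$ at time $t_i$ contains a site $*$-adjacent to another class. Hence every walker from $\Gamma$ moves at most $\ell_i$ during $[t_i,t_{i+1}]$. As $\operatorname{diam}\Gamma\ge L$, induction shows that they all move less than $L/2$ and have not all coalesced by time $T$. So $\Gamma$ contains $*$-adjacent $x,y$ with $\tau_{xy}>T$. A path in $\Gamma$ from $x$ to $\partial B(x,k)$ then gives a witness of type A or B.

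For (iii), fix $\zeta$ and put $\zeta'=\zeta1_{B(o,R)}$ and $Z=1+S/T$. Let $F$ be the event that $Y^x$ moves distance $r$ during a given subinterval of $[0,T]$ of length at most $s$, where $s\ge1$. We claim that, for $t\le T$,
$$\mathbb P\big(F,\ \tau_{xy}>t,\ \zeta'(Y^x_T)=\zeta'(Y^y_T)=1\big)\le Ce^{-cr/\sqrt s}\,T^{1-d/2}(1+t)^{1-d/2}Z^2.\tag{3.2}$$
Given $Y^x$, Lemma 2.1 bounds the probability of the conditions on $Y^y$ by $C(J+T^{-d/2}S)$, where $J=\int_t^T(1+u)^{-d/2}(du+dN_u)$. For every site $a$,
$$\mathbb P(F,\,Y^x_T=a)\le Ce^{-cr/\sqrt s}T^{-d/2},\qquad \mathbb E[J^2;\,Y^x_T=a]\le C(1+t)^{2-d}T^{-d/2}.$$
For the first bound, half the displacement occurs in one half of $[0,T]$, and we apply the heat kernel bound in the other half. For the second, given the jump times, $Y^x_T=a$ has probability at most $C(1+N_T)^{-d/2}$. Cauchy–Schwarz and summation over $a\in\zeta'$ give (3.2).

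Apply (3.2) to the displacement defining type $i$. If $R>4L$, apply it also to whichever of the two walkers moves distance $R/4$, and take the geometric mean of the two bounds. There are at most $CL^m\le C\Lambda^mT^{d-2}$ pairs. So the types $i$ together contribute at most
$$C\Lambda^mZ^2e^{-c\Lambda(R/L-4)}\sum_{j\ge0}2^{jd}e^{-c\Lambda2^{j/4}}\le Ce^{-c'\Lambda R/L}Z^2.$$

For type A, use the Markov property at time $T/2$ and Lemma 2.1(a). The contribution is at most $C\Lambda^m\psi(k)Z^2$.

For type B, the walkers $Y^x,Y^y$ make at most $4dT$ jumps except with probability $e^{-cT}$. Given such trajectories, a site $z$ satisfies its conditions with probability at most $CT^{1-d/2}Z$, by Lemma 2.1. The contribution is at most $C\Lambda^mk^dT^{1-d/2}Z^3$.

Finally, $Z\le\Lambda^2(1+S/L^2)$. Choosing $\Lambda$, then $k$, then $T$ large proves (iii). ∎

### 3.3 Many boxes

**Lemma 3.4.** *There is $c_*>0$ such that, if $\vartheta\ge0$ is finitely supported, $\vartheta\le1/2$ and $\int_0^\infty\|P_t\vartheta\|_\infty dt\le c_*$, then $\mu_{\alpha,\mathsf v}(e^{\langle\vartheta,\xi\rangle})\le e^{4\alpha\|\vartheta\|_1}$.*

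*Proof.* Let $\mathsf Nf(x)$ be the sum of $f$ over $x$ and its neighbours. For summable $0\le f\le1$, the generator $\mathcal L$ satisfies
$$\mathcal Le^{\langle f,\xi\rangle}\le\big\langle\tfrac12\Delta f+C\,\mathsf N(f^2),\xi\big\rangle e^{\langle f,\xi\rangle},$$
because an edge can change only if it carries a one. Put $b(t)=2\|P_t\vartheta\|_\infty$ and $f_t=\exp\big(C\,\mathsf N\int_0^tb\big)P_t\vartheta$. For small $c_*$ we have $\|f_t\|_\infty\le b(t)$ and $\|f_t\|_1\le2\|\vartheta\|_1$. Thus $\partial_tf_t\ge\frac12\Delta f_t+C\,\mathsf N(f_t^2)$, and $u\mapsto e^{\langle f_{t-u},\xi_u\rangle}$ is a supermartingale. Started from the product measure, its mean is at most $e^{2\alpha\|f_t\|_1}$. Let $t\to\infty$. ∎

*Proof of Proposition 3.1.* By [R, Lemmas 3.2–3.4], there is a family of at most $C^{2^N}$ sets, each consisting of $2^N$ centres, with two properties.

- For every $*$-path crossing the annulus, one of these sets is such that the path crosses from $\partial B(o,L-1)$ to $\partial B(o,2L)$ for each of its centres $o$.
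- A ball of radius $r\ge L$ contains at most $C(r/L)^{1/2}$ centres of any one set.

The constants do not depend on $L$. Fix a set, and suppose that $\mathcal E(o,R_o)$ occurs for each centre $o$. Selecting greedily by decreasing radius gives a subset $I$ for which the balls $B(o,2R_o)$ are disjoint and the balls $B(o,4R_o)$ cover all centres. Hence $\sum_{o\in I}R_o/L\ge c_12^N$.

Fix such $I$ and radii. The events $\mathcal E(o,R_o)$, $o\in I$, are independent given $\zeta$. For a small constant $\eta$, put
$$\vartheta=\eta L^{-2}\sum_{o\in I}(L/R_o)^d1_{B(o,R_o)}.$$
A ball of radius $r\ge L$ meets boundedly many of these balls with $R_o>r$, so its $\vartheta$-mass is at most $C\eta L^{d-2}(r/L)^{1/2}$. Therefore $\|P_t\vartheta\|_\infty\le C\eta L^{-2}(1+t/L^2)^{-5/4}$, and Lemma 3.4 applies. With $\alpha=L^{2-d}$ it gives
$$\mathbb E\prod_{o\in I}(1+S_o/L^2)^3\le\prod_{o\in I}C(R_o/L)^{3d}.$$
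Sum over $I$ and the radii. For large $K$, the probability that all the boxes are crossed is at most
$$e^{-Kc_12^{N-1}}\Big(1+\sum_RC(R/L)^{3d}e^{-KR/(2L)}\Big)^{2^N}\le\big(2e^{-Kc_1/2}\big)^{2^N}.$$
A union bound over the family, with $K$ large, finishes the proof. ∎

## 4. Proof of Theorem 4

Here constants depend only on $d$, and $p$ is always close to $p_c$.

### 4.1 Two lemmas

**Lemma 4.1.** *There is $c_0>0$ with the following property. Suppose each $z\in\mathbb Z^d$ is flawed with probability at most $c_0$, by an event depending on independent variables in $B(Lz,20L)$. Take an independent family of independent boxes $B(x,r)$, present with probabilities $q(r)$, where $\sum_rq(r)(r+L)^{2d}\le c_0$. Call $z$ bad if it is flawed or if $B(Lz,20L)$ meets a present box. Then the bad sites have no infinite $*$-cluster, and the other sites percolate.*

*Proof.* Any $j$ distinct sites are all flawed with probability at most $c_0^{cj}$. A box of radius $r$ makes at most $C(r+L)^d$ sites bad, and at most $C(r+L)^d$ such boxes affect a given site. Sum over chains of distinct, successively adjacent flaws and boxes, as in [H]. The bad $*$-cluster $\mathcal C$ of the origin then satisfies $\mathbb E|\mathcal C|\le\sum_{j\ge1}(Cc_0^c)^j<1/2$. The probability that the origin is bad, or is surrounded by a bad $*$-circuit in a coordinate plane, is at most $2\mathbb E|\mathcal C|<1$. ∎

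Consider the condition
$$\mathbb P_p(0\leftrightarrow\partial B_r)\ge r^{-d-1}.\tag{$\mathrm C_r$}$$
If it fails, then $\mathbb P_p(B_r\leftrightarrow\partial B_{2r})\le C/r$. For large $r$, Lemma 4.1 with $L=r$ then shows that $\omega_p$ does not percolate, even after adding boxes as in that lemma. In particular, $(\mathrm C_r)$ holds for all $p>p_c$ and $r\ge C$.

Let $A=A_N$ be the event that an open path joins $0$ to $\mathbb Z^d\setminus B_N$, where $0$ and the sites outside $B_N$ always count as open. A translation-invariant model percolates exactly when $\lim_N\mathbb P(A_N)>0$. Write $\bar F$ for a set $F$ together with its neighbours.

**Lemma 4.2.** *Assume $(\mathrm C_r)$, with $r\ge2$.*

*(a) If $F_1,F_2$ meet $B(z,r)$, then with $\mathbb P_p$-probability at least $r^{-C}$ they are joined by a path in $B(z,2r)$ whose interior sites are open and avoid $F_1\cup F_2$.*

*(b) If $\eta$ has a product law whose parameters on $B(z,2r)$ are at least $p$, then*
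$$\mathbb P\big(\eta\notin A,\ \eta\cup B(z,r)\in A\big)\le r^C\sum_{x\in B(z,2r)}\mathbb P(x\text{ is closed and pivotal}).$$

*Proof.* (a) We follow [C]. For $j\le r$, some site on each face of $B_j$ is connected to $0$ inside $B_j$ with probability at least $r^{-C}$. Reflection and Harris' inequality connect $0$ to $2je_i$ inside $B_j\cup B(2je_i,j)$ with probability at least $r^{-C}$. Changing one coordinate at a time, with single steps to fix parity, connects any two sites of $B(z,r)$ inside $B(z,2r)$ with probability at least $r^{-C}$. Apply this to sites of $F_1$ and $F_2$, and take a subpath.

(b) On the event on the left, condition on the clusters $C_1$ of $0$ and $C_2$ of $\mathbb Z^d\setminus B_N$. Both $\bar C_1$ and $\bar C_2$ meet $B(z,r)$, and the sites outside them are unconditioned. By (a), with conditional probability at least $r^{-C}$ there are $x_1,x_2\in B(z,2r)$ with $\eta\cup\{x_1,x_2\}\in A$. Then $x_1$ is closed and pivotal in $\eta$, or $x_2$ is closed and pivotal in $\eta\cup\{x_1\}$. Opening $x_1$ costs a factor at most $1/p$. Sum over $x_1,x_2$. ∎

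Choose a large even integer $M$, then a large $K'$, and set
$$r_0=n,\qquad R_k=r_k^M,\qquad r_{k+1}=R_k^2,\qquad q_k=r_k^{-K'}.$$
Round the radii in $[r_{k-1},r_k)$ up to $r_k$. For large $K$, this dominates $\mathcal D(n,K)$ by $\bigcup_{k\ge1}\mathcal D_k$, where $\mathcal D_k$ consists of independent boxes of radius $r_k$ whose centres have density $q_k$. We call them the boxes of class $k$.

### 4.2 Adding boxes

Let $p_1=p_c-1/n$ and $p_{k+1}=p_k+1/r_k$, so that $p_\infty<p_c$. Put $\mathsf M_k=\omega_{p_k}\cup\bigcup_{j\ge k}\mathcal D_j$.

Suppose $\mathsf M_k$ percolates. Then $(\mathrm C_{r_k})$ holds at $p_k$. For $s\in[0,1]$, give the sites density $p_k+s/r_k$ and class $k$ density $(1-s)q_k$. Lemma 4.2(b), applied given the boxes, yields
$$\frac d{ds}\mathbb P(A)\ge\big(r_k^{-1}-q_kr_k^C\big)\frac{\partial}{\partial p}\mathbb P(A)\ge0.$$
So $\mathsf M_{k+1}$ percolates.

If $\mathsf M_1$ percolated, $(\mathrm C_{r_k})$ would therefore hold at $p_\infty$ for every $k$. This contradicts exponential decay below $p_c$ [M, AB].

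### 4.3 Removing boxes

Now let $p_1=p_c+1/n$ and $p_{k+1}=p_k-2/r_k$, so that $p_\infty>p_c$. Let $\mathsf M_k'$ be $\omega_{p_k}$ with the boxes of the classes $j\ge k$ removed, after two changes. Class $k$ has density $2q_k$, and each class $j$ has radius $r_j+2\sum_{1\le i<k}R_i^{3/2}\le2r_j$.

Write $r=2r_k$ and $R=R_k$. Assuming that $\mathsf M'_k$ does not percolate, we prove that
$$\mathbb P_{p_k-1/r_k}(B_r\not\leftrightarrow\partial B_R)\ge R^{-d-1}\tag{4.1}$$
and that $\mathsf M'_{k+1}$ does not percolate.

This suffices. If $\mathsf M'_1$ did not percolate, the bound (4.1) would hold at $p_\infty$ for all $k$. But at $p_\infty$ some slab percolates [GM], and $B_r$ meets order $r$ disjoint translates of it. So this probability decays exponentially in $r$.

**Step 1: proof of (4.1).** Suppose (4.1) fails. Let $\omega$ have density $p_k-1/r_k$, and obtain $\omega'$ by sprinkling further sites with density $1/r_k$. Put $L=\lfloor R/10\rfloor$. Call the origin flawed unless both of the following hold.

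- In $\omega$, $B(x,r)\leftrightarrow\partial B(x,R)$ for every $x\in B_{4L}$.
- All $\omega$-paths in $B_{5L}$ from $B_{2L}$ to $\partial B_{5L}$ are connected in $\omega'\cap B_{5L}$.

Define flaws at $z$ by translating by $Lz$. The long paths from $B(Lz,r)$ and $B(Lz',r)$ are connected in $\omega'$ whenever $z,z'$ are unflawed neighbours. If flaws are unlikely, Lemma 4.1 thus shows that $\mathsf M'_k$ percolates, a contradiction.

The first condition fails with probability at most $C/R$. For the second we use the halving argument of [BT]. Condition on the union $\mathcal C$ of the $\omega$-clusters in $B_{5L}$ that meet $\partial B_{5L}$. We may assume that $\mathcal C$ meets every $B(x,r)$ with $x\in B_{4L}$. Put $m=\lceil\log_2|B_{5L}|\rceil$, $h=\lfloor2L/m\rfloor$ and $V_i=B_{4L-ih}$. Let $U_i$ count the components of $\mathcal C\cup(\omega'\cap(V_0\setminus V_i))$ that meet $V_i$.

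Reveal $\omega'$ on $V_0\setminus V_i$. Suppose at least two of these components meet $V_{i+1}$, and let $F$ be one of them. Each sphere $\partial B_s$ in $V_i\setminus V_{i+1}$ is connected, meets both $\mathcal C\cap F$ and $\mathcal C\setminus F$, and lies within distance $r$ of $\mathcal C$. So it contains a site $x$ such that $B(x,r+1)$ meets both sets. Apply Lemma 4.2(a) to their closures and sprinkle the two endpoints. This joins the two sets with conditional probability at least $r^{-C}$.

There are at least $ch/r$ such attempts in disjoint boxes inside the annulus. Except with probability $L^C\exp(-hr^{-C})$, which is small for large $M$, every such $F$ at every step is therefore joined to another component meeting $V_i$. Then $U_{i+1}\le\max(1,U_i/2)$ for all $i$. Hence $U_m\le1$, which gives the second condition.

**Step 2: separating class $k$ from larger boxes.** Let $O$ be the union of the boxes of classes $j>k$, and let $X$ be the set of centres of class $k$. A *chain* is a sequence in $X$ with steps at most $4R$. Let $X'$ be the set of points joined by a chain to $O^{+4R}$, and let $O'$ be $O$ together with the boxes centred in $X'$. Given $O$ and $X'$, the set $X\setminus X'$ is Bernoulli on
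$$Z=\{z:\operatorname{dist}(z,O\cup X')>4R\}.$$

Let $H$ be the set of points of $X$ from which a chain reaches distance $R^{3/2}$. Membership in $H$ is a local event of probability at most $(CR^dq_k)^{\sqrt R/4}$. By (S), the boxes centred in $H$ are dominated by boxes of class $k+1$ with density $q_{k+1}$, independent of $O$. The boxes centred in $X'\setminus H$ lie in $O^{+2R^{3/2}}$. Hence $\mathsf M'_{k+1}\preceq\omega_{p_{k+1}}\setminus O'$.

**Step 3: interpolation.** Fix $O$, $X'$ and $N>3R$. Let $\eta$ be $\omega_p\setminus O'$ with the class-$k$ boxes $b_z$, $z\in Z$, removed independently with probability $q$. Here $q\le2q_k$ and $p\in[p_{k+1},p_k-1/r_k]$. Let $I_z$ be the probability that the presence of $b_z$ is pivotal for $A$. Let $J_x$ be the probability that the Bernoulli variable at $x$ is pivotal.

Let $\eta^z$ be $\eta$ with $b_z$ ignored. Pivotality of $b_z$ implies $\eta^z\cup B(z,R)\in A$ and $\eta^z\setminus b_z\notin A$. Condition on the boxes and on the sites outside $B(z,R)$. The first event is then determined, and the second is decreasing. If in addition $B(z,r)\not\leftrightarrow\partial B(z,R)$ in $\omega_p$, then $\eta^z\notin A$. Harris' inequality and (4.1) give
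$$I_z\le2R^{d+1}\,\mathbb P\big(\eta\notin A,\ \eta\cup B(z,R)\in A\big).$$

Let $\hat\eta$ be $\eta$ with all $b_y$, $y\in Z\cap B(z,3R)$, ignored. It agrees with $\omega_p$ on $B(z,2R)$. The last probability is at most
$$\mathbb P\big(\hat\eta\notin A,\ \hat\eta\cup B(z,R)\in A\big)+\mathbb P(\hat\eta\in A,\ \eta\notin A).$$
The ignored boxes are all absent with probability at least $1/2$. So Lemma 4.2(b) bounds the first term by $2R^C\sum_{x\in B(z,2R)}J_x$. Restoring the ignored boxes one at a time bounds the second by $2q\sum_{y\in Z\cap B(z,3R)}I_y$. Summing over $z$,
$$\sum_zI_z\le R^C\sum_xJ_x+qR^C\sum_zI_z.$$
All sums are finite. For large $K'$ we get $\sum I_z\le2R^C\sum J_x$.

Hence $\mathbb P(A)$ does not increase when $(p,q)$ moves linearly from $(p_k-1/r_k,2q_k)$ to $(p_{k+1},0)$. Together with Step 2, this gives $\mathbb P(\mathsf M'_{k+1}\in A)\le\mathbb P(\mathsf M'_k\in A)$, and completes the proof of Theorem 4. ∎

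## 5. A hidden density field

Fix a small $\kappa>0$. From now on constants may depend on $d,\alpha_0,\kappa$, but not on $\varepsilon$ or $\alpha$. We write "w.o.p." for "with probability at least $1-C_j\varepsilon^j$ for every $j$". Unless stated otherwise, $\lambda=\log^2(1/\varepsilon)$.

### 5.1 Admissible processes

Let $\pi_\rho$ be the product measure with means $\rho\in[0,1]^{\mathbb Z^d}$. Put
$$e(a,b)=\tfrac\varepsilon2(a+b-2ab).$$
A ring turns independent opinions with means $a,b$ into opinions with common mean $(a+b)/2$, whose product has mean $ab+e(a,b)$.

Place one particle at each site, carrying a type and a value in $[0,1]$. Let $\rho_t(x)$ be the value at $x$. The process is *admissible* if it uses only the following updates. Each update is determined by the time, the particles involved and a fresh random seed.

- At a ring, the values $a,b$ become $a',b'$, where, given the past,
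$$\mathbb E(a'+b')=a+b,\qquad\mathbb E\,a'b'=ab+e(a,b).\tag{5.1}$$
The two particles are then exchanged according to an independent fair coin.
- At finitely many deterministic *rounding times*, each value is independently replaced by a random value with the same mean.

A law on $\{0,1\}^2$ is determined by its two means and its mixed moment. So a ring acts on $\mathbb E\pi_\rho$ exactly as it does in the voter model, and rounding leaves $\mathbb E\pi_\rho$ unchanged. Given the ring times, a finite set of sites depends on finitely many updates. Consequently, if $\rho_0=\zeta\in\{0,1\}^{\mathbb Z^d}$,
$$\mathbb E\,\pi_{\rho_t}\text{ is the law of the voter model with stirring at time }t\text{, started from }\zeta.\tag{5.2}$$

The *default rule* replaces $a,b$ by independent Bernoulli samples and then, with probability $\varepsilon$, lets a uniformly chosen one copy the other. It satisfies (5.1). On values in $\{0,1\}$ it is the original dynamics.

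**Lemma 5.1.** *Consider an admissible process on $\mathbb Z^d$, or on a torus of side at least $t$. Suppose that, up to a stopping time, updates at time $u$ change values by at most $Cw_u$, and rings satisfy $\operatorname{Var}(a'+b')\le C\varepsilon$. Suppose $w$ is deterministic and, for $u\le t$,*
$$w_u^2+\sum_{\text{rounding times }u'\in[u,t]}w_{u'}^2\le C\big(w_t^2+\varepsilon(t-u)\big).\tag{5.3}$$
*Let $g$ be a probability vector with $\|g\|_\infty\le Cs^{-d/2}$, where $s\ge1$, and let $\lambda\ge1$ be arbitrary. Except with probability $2e^{-c\lambda}$, either the process has stopped by time $t$, or*
$$|\langle g,\rho_t-P_t\rho_0\rangle|\le\lambda\sigma,\qquad\sigma=(w_t^2+\varepsilon s)^{1/2}s^{-d/4}.$$

*Proof.* Put $g_r=P_rg$, so that $\|g_r\|_2^2\le\|g_r\|_\infty\le C(s+r)^{-d/2}$. The process $\langle g_{t-u},\rho_u\rangle$ is a martingale. If we round one site at a time, its jumps are at most $C\sigma$.

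A ring of $\{x,y\}$ at time $u=t-r$ contributes a second moment of at most $C\varepsilon g_r(y)^2+Cw_u^2(g_r(x)-g_r(y))^2$. The squared gradients sum over edges to $-\frac d{dr}\|g_r\|_2^2$. A rounding time contributes at most $Cw_u^2\|g_r\|_2^2$. By (5.3) and integration by parts, the predictable quadratic variation is at most
$$Cw_t^2\|g\|_2^2+C\varepsilon\int_0^t\|g_r\|_2^2\,dr\le C\sigma^2.$$
Apply Freedman's inequality. ∎

### 5.2 Plans

Under (5.1), two distant values can move towards each other, while two equal values must make a random move. We arrange for the first effect to dominate.

Let $\varepsilon^{1/2-\kappa}\le w\le1$ and $\gamma=\varepsilon/w^2$. A *plan of width $w$* has at most four types $j$, each with a target type $j^*\ne j$. It lasts for a time of order $1/\gamma$. It specifies a probability vector $(s_j(t))$ and values $a_j(t)\in[0,1]$, with $|a_j-\alpha|\le Cw$ and $|a_j-a_k|\ge cw$ for $j\ne k$, which solve
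$$\dot a_j=2d\sum_ks_kb_{jk},\qquad\dot s_j=2d\Big(\sum_{k:k^*=j}s_k^2r_k-s_j^2r_j\Big).\tag{5.4}$$
Here
$$b_{jk}=-\frac{e(a_j,a_k)}{a_j-a_k}\ \ (k\ne j),\qquad b_{jj}=\frac{e(a_j,a_j)}{a_j-a_{j^*}},\qquad r_j=\frac{e(a_j,a_j)}{(a_j-a_{j^*})^2}.$$
These equations conserve $\sum s_j$ and $\sum s_ja_j$, and keep the $s_j$ nonnegative.

**Lemma 5.2.** *For a sufficiently small constant $w_1$, the following plans exist.*

*(I) A plan of width 1 that starts with mass $\alpha$ at 1 and mass $1-\alpha$ at 0, and ends with all $|a_j-\alpha|\le w_1/2$.*

*(II) For $w\le w_1$, a plan of width $w$ that starts with mass $1/2$ at each of $\alpha\pm w$, and ends with all $|a_j-\alpha|\le w/4$.*

*Proof.* (I) Use two types $0,1$, each the target of the other. Measure time in units of $1/(2d\varepsilon)$. With $\Lambda=a_1-a_0$ and $\bar a=(a_0+a_1)/2$, the equations and $\sum s_ja_j=\alpha$ give
$$\Lambda\dot\Lambda=(\alpha-\bar a)(1-2\bar a)-\frac{\Lambda^2}2,\qquad\dot{\bar a}=\frac{1-2\bar a}4+\frac{2\bar a(1-\bar a)(\alpha-\bar a)}{\Lambda^2}.$$
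Thus $\bar a$ stays between $1/2$ and $\alpha$, and so $\dot\Lambda\le-\Lambda/2$. The values stay in $[0,1]$ because $e(0,0)=e(1,1)=0$. Stop when $\Lambda=w_1/2$.

(II) Use types $\pm1,\pm2$, with $(\pm2)^*=\pm1$ and $(\pm1)^*=\mp1$. Start from $a_{\pm2}=\alpha\pm w$, $a_{\pm1}=\alpha\pm\beta w$ and $s_{\pm2}=1/2$. Rescale values to $(a-\alpha)/w$, and measure time in units of $1/(2d\alpha(1-\alpha)\gamma)$. Then $e$ becomes $1+O(w)$.

When $e\equiv1$ the solution is symmetric. The outer values $\pm A$ each have mass $s$, the inner values are $\pm B$, and
$$\dot A=\frac s{A-B}-\frac s{2A}-\frac{(1-2s)A}{A^2-B^2},\qquad\dot B=\frac{2sB}{A^2-B^2},\qquad\dot s=-\frac{s^2}{(A-B)^2}.$$
This system is smooth at $B=0$, where it gives $A=(2s)^{-5/2}\exp(2-1/s)$. It reaches $s=1/8$ in finite time, and then $A=32\exp(-6)<1/10$. So for a small fixed $\beta>0$, we have $0<B<A$ up to that time and $A<1/8$ at that time. Continuous dependence on $e$ gives (II) for small $w_1$. ∎

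### 5.3 Following a plan

The *error* of a particle of type $j$ is the distance of its value from $a_j(t)$. Fix a large constant $H$, and then a small constant $c_1$. An update is *regular* if the particles entering it have errors at most $c_1w$.

At an irregular ring, use the default rule. At a regular ring, write the two values as $m\pm u$, so that $e=\varepsilon(m(1-m)+u^2)$, and proceed as follows.

- *Different types.* Keep the types and $m$, and replace $u$ by $\operatorname{sgn}(u)\sqrt{u^2-e}$.
- *Common type $j$.* Put $b=a_{j^*}(t)$, and define $r$ by $\frac r{1-r}=\frac{e-H\varepsilon u^2}{(m-b)^2}$. With probability $r$, both particles take type $j^*$ and value $b$. Otherwise they keep their type and take the values $m'\pm u'$, where
$$m'=b+\frac{m-b}{1-r},\qquad u'=u\sqrt{\frac{1-H\varepsilon}{1-r}}.$$

Both rules preserve the expected sum. The first clearly satisfies (5.1). For the second,
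$$\mathbb E(a'-b)(b'-b)=\frac{(m-b)^2}{1-r}-(1-H\varepsilon)u^2=(m-b)^2-u^2+e,$$
which gives (5.1). Also $r\ge0$, since $e\ge\varepsilon|u|$ and $|u|\le c_1\le1/H$.

The new values lie in $[0,1]$. This is clear in plan (II) and for different types. For a common type in plan (I), we have $|m'-m|\le C\varepsilon\min(m,1-m)$ and $|u'|\le(1-H\varepsilon/2+C\varepsilon)|u|$, with $C$ independent of $H$. So $H=4C$ gives $|u'|\le\min(m',1-m')$.

If both errors are at most $Dw$, with $D\le c_1$, Taylor expansion gives the following. When a particle of type $j$ meets one of type $k$ and keeps its type,
$$\text{its value changes by }b_{jk}+O\big(\gamma w(D+\gamma)\big);\qquad\text{if }k=j,\quad r=r_j+O\big(\gamma(D+\gamma)\big).\tag{5.5}$$

Put $\tau=\varepsilon^{-\kappa}$, so that $\gamma\le\tau^{-2}$. Let $\chi^j_t$ be the indicator of the sites of type $j$, and set
$$A(t)=\max_j\|P_{\sqrt\tau}\chi^j_t-s_j(t)\|_\infty.$$
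The next lemma is a quantitative fast-stirring limit in the spirit of [DFL].

**Lemma 5.3.** *Work on a torus of side between $\varepsilon^{-2}$ and $\varepsilon^{-C}$. If initially all errors vanish and $A(0)\le\tau^{-1/8}$, then w.o.p. all errors stay below $C\lambda\tau^{-1/8}w$ throughout the plan.*

*Proof.* Let $wD(t)$ be the largest error up to time $t$. For the analysis, compute increments and jump probabilities at the nearest values in $[0,1]$ with errors at most $c_1w$. This changes nothing until $D$ exceeds $c_1$. Now each ring changes a type with probability $O(\gamma)$, and otherwise changes a value by $O(\gamma w)$. The particles themselves move by pure stirring.

Condition on the state at a time $t$, and let $u\in[\sqrt\tau,\tau]$. Consider either the particles at two given neighbouring sites at time $t+u$, or a given particle and its neighbour in a given direction at that time. Stirring is a translation-invariant random bijection, so its history seen from the final position of a given particle has the same law as its history seen from a fixed site. In both cases the pair, traced backwards, is therefore a stirring pair started from neighbours, up to a translation.

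The pair meets $O(\tau)$ rings in expectation. So it keeps its types from time $t$ except with probability $O(\gamma\tau)$, and its mean errors are at most $w(D(t)+C\gamma\tau)$. Put $\eta_t=A(t)+D(t)+\tau^{-1/8}$. By (2.1), in the first case the pair of types has law $s(t)\otimes s(t)$ up to $O(\eta_t)$. In the second case the neighbour's type has law $s(t)$ up to $O(\eta_t)$.

Let $R^j_u(x)$ be the net rate at which type changes create type $j$ at $x$ at time $u$. For a given particle, let $\Xi$ be the sum of its increments at the rings where it keeps its type, minus the integral of $\dot a_{\mathrm{type}}$. By (5.4) and (5.5), during $[t+\sqrt\tau,t+\tau]$:

- the conditional mean of $R^j(x)-\dot s_j$ is $O(\gamma\eta_t)$;
- the conditional mean drift of $\Xi/w$ is $O(\gamma\eta_t)$.

Both quantities are always $O(\gamma)$.

A type change resets the error to zero, so the error is at most $2\sup|\Xi|$. Dynkin's formula gives
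$$P_{\sqrt\tau}\chi^j_t-s_j(t)=P_{\sqrt\tau+t}\chi^j_0-s_j(0)+\int_0^tP_{\sqrt\tau+t-u}\big(R^j_u-\dot s_j(u)\big)du+\mathcal M.$$
At each site, the martingale term $\mathcal M$ has predictable quadratic variation at most $C\int_{\sqrt\tau}^\infty r^{-d/2}dr\le C\tau^{-1/4}$. By Freedman's inequality it is at most $\lambda\tau^{-1/8}$ w.o.p.

Split the plan into $O(1/(\gamma\tau))$ windows of length $\tau$. W.o.p. every particle meets at most $4d\tau$ rings per window. Each window then contributes $O(\gamma\tau)$ to the integral and to $\Xi/w$. By Azuma's inequality, the partial sums of these contributions are w.o.p. within $\lambda\sqrt{\gamma\tau}$ of the sums of their conditional means. A union bound over sites, particles and windows gives
$$\eta_{n\tau}\le C\lambda\tau^{-1/8}+C\gamma\tau\sum_{i<n}\eta_{i\tau}.$$
Gronwall's inequality completes the proof. ∎

### 5.4 The schedule

Put $\ell=\lceil\varepsilon^{-4}\rceil$, $T=2\ell^3$ and $R=\ell^4$. Starting from a configuration $\zeta$, define an admissible process on $[0,T]$ as follows.

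1. Use the default rule until time $\ell^3$.
2. Follow plan (I), and round to $\{\alpha-w_1,\alpha+w_1\}$.
3. Follow plan (II) repeatedly. After a run of width $w$, round to $\{\alpha-w',\alpha+w'\}$ and continue with width $w'$. Here $w'=w/2$ if $w/2\ge\varepsilon^{1/2-\kappa}$, and $w'=w$ otherwise.

At the start of each plan, types are assigned according to values. Regular values can be rounded with their mean preserved, by Lemma 5.2 and the smallness of $c_1$. Irregular values are left unchanged and given any type.

Let $w_t$ be the current width, with $w_t=1$ in the first two steps. A plan of width $w$ lasts a time of order $w^2/\varepsilon$, so (5.3) holds. From time $\ell^3+C/\varepsilon$ onwards the width is a constant $w_*\le2\varepsilon^{1/2-\kappa}$.

Partition space into *tiles* of side $\ell$. A tile is *good* if the average of $\zeta$ on it is within $\varepsilon$ of $\alpha$.

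**Proposition 5.4.** *On a torus of side $7R$ whose tiles are all good, w.o.p. every update after time $\ell^3$ is regular. For each $t\in[\ell^3,T]$ and each $g,s$ as in Lemma 5.1, w.o.p.*
$$|\langle g,\rho_t\rangle-\alpha|\le2\varepsilon+\lambda(w_t^2+\varepsilon s)^{1/2}s^{-d/4}.\tag{5.6}$$

*Proof.* Since $\|\nabla p_t\|_1\le Ct^{-1/2}$, we have $\|P_t\zeta-\alpha\|_\infty\le\varepsilon+C\ell t^{-1/2}\le2\varepsilon$ for $t\ge\ell^3$. Stop when an error first exceeds $c_1w_t$. Lemma 5.1 gives (5.6) before that time.

At the start of each plan the type indicators are affine functions of the values, with slopes $O(1/w)$. So (5.6) with $g=p_{\sqrt\tau}(x,\cdot)$ and $s=\sqrt\tau$ gives the hypothesis of Lemma 5.3. Hence w.o.p. the process does not stop during that plan. There are only polynomially many plans. ∎

## 6. Proof of Theorem 3

By symmetry it suffices to prove the upper domination.

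### 6.1 Absorbing a centred perturbation

**Lemma 6.1.** *There is $C_1$ with the following property. Let $B$ be finite, let $g\ge0$ be a nonzero decreasing function on $\{0,1\}^B$, and put $Z(p)=\pi_p(g)$. Let $h$ be a centred random vector with $|h_x|\le\bar h_x$, where $\bar h$ is deterministic. Let $\sigma\ge\|\bar h\|_2$ and $v=C_1\lambda\sigma\bar h$. If $\lambda$ is large, $\lambda\sigma$ is small and $p\in[\alpha_0/2,1-\alpha_0/2]^B$, then*
$$\mathbb E\log Z(p+h-v)\ge\log Z(p)-Ce^{-c\lambda^2}.$$

*Proof.* Put $\nu=g\pi_p/Z(p)$, $\bar\omega_x=\frac{\omega_x-p_x}{p_x(1-p_x)}$ and $\Gamma=-\sum_x\bar h_x\nu(\bar\omega_x)$. Harris' inequality gives $\nu\preceq\pi_p$, so each $\nu(\bar\omega_x)\le0$. Suppose flipping $\omega_x$ changes a function $U$ by at most $a\bar h_x$, for every $x$. Then $a\sum\bar h_x\omega_x\pm U$ are increasing, and hence
$$|\nu(U)-\pi_p(U)|\le a\Gamma.\tag{6.1}$$

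Fix a vector $k$ with $|k|\le2\bar h$. Put $S=\sum k_x\bar\omega_x$ and $W=\prod(1+k_x\bar\omega_x)$, so that $Z(p+k)/Z(p)=\nu(W)$. We claim that
$$\log\nu(W)\ge\nu(S)-C\lambda\sigma\Gamma-Ce^{-c\lambda^2}.\tag{6.2}$$
For $k=h-v$ we have $\mathbb E\nu(S)=C_1\lambda\sigma\Gamma$, so (6.2) proves the lemma with $C_1=C$.

If $\Gamma\ge\sigma$, then (6.2) follows from Jensen's inequality and $\log W\ge S-C\sigma^2$.

Suppose $\Gamma<\sigma$. Let $\phi$ equal $\exp$ on $[-\lambda\sigma,\lambda\sigma]$, continued by its tangent lines, and put $\tilde W=\phi(\log W)\le W$. Hoeffding's inequality gives $\pi_p(|\log W|>\lambda\sigma)\le2e^{-c\lambda^2}$. Since $W$ and $\tilde W$ have bounded second moments, $\pi_p(\tilde W)\ge1-Ce^{-c\lambda^2}$.

As $|\phi'-1|\le2\lambda\sigma$, flipping $\omega_x$ changes $\tilde W-S$ by at most $C\lambda\sigma\bar h_x$. By (6.1),
$$\nu(W)\ge1+\nu(S)-C\lambda\sigma\Gamma-Ce^{-c\lambda^2}.$$
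Finally, $|\nu(S)|\le2\Gamma$ and $\Gamma^2\le\sigma\Gamma$. The inequality $\log(1+y)\ge y-y^2$ for small $y$ now gives (6.2). ∎

### 6.2 The last $T$ units of time

Fix $\zeta$ and run the process of Section 5.4 on $\mathbb Z^d$. Partition space into *blocks* of side $R$. Let $\mathcal Z(\zeta)$ be the union of the blocks $Q$ for which $Q^{+3R}$ contains a tile that is not good.

**Proposition 6.2.** *For every $K$ and small $\varepsilon$, uniformly in $\zeta$,*
$$\mathbb E\pi_{\rho_T}\preceq\omega_{\alpha+\delta}\cup\mathcal Z(\zeta)\cup\mathcal D',$$
*where $\mathcal D'$ is an independent union of independent boxes of radius $25R$, each present with probability at most $(25R)^{-K}$.*

*Proof.* **Step 1: decomposition.** Put $T'=T-\lceil1/\varepsilon\rceil$. Let $\mathcal G$ be generated by the process up to time $T'$ and by all the ring times. The exchange coins after $T'$ are part of the seeds, and are not included.

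A *ring path* may cross an edge only when that edge rings. Given the ring times, follow a ring path backwards from $(x,T)$, choosing either endpoint with probability $1/2$ at each ring. Let $\mathsf K_t(x,\cdot)$ be its law just after time $t$. This kernel is doubly stochastic.

Index the rings and the single-site roundings in $(T',T]$ by $i$. Let $t_i$ be the time of update $i$, and $S_i$ its set of one or two sites. Let $\Delta_i$ be the field after the update minus its conditional mean. Then
$$\rho_T=\mathsf K_{T'}\rho_{T'}+\sum_i\mathsf K_{t_i}\Delta_i.\tag{6.3}$$
For a regular update,
$$|\mathsf K_{t_i}\Delta_i|\le\bar h_i:=Cw_*\sum_{y\in S_i}\mathsf K_{t_i}(\cdot,y).$$
Put $v_i=C_1\lambda\|\bar h_i\|_2\,\bar h_i$. Both $\bar h_i$ and $v_i$ are $\mathcal G$-measurable, and $\lambda\|\bar h_i\|_2\le C\lambda w_*$ is small.

**Step 2: sound blocks.** The *cone* of a block $Q$ is the set of updates $i$ met by backward ring paths from $Q\times\{T\}$. Let $E_Q$ be the event that the cone contains an irregular update. Put $q=R^{-K-d-1}$. Call $Q$ *sound* if the following $\mathcal G$-measurable conditions hold.

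(a) Every ring path in $[0,T]$ that meets $Q^{+R}$ has diameter at most $R/10$, and the cone has at most $R^{d+1}$ updates.

(b) On $Q$, we have $\mathsf K_{T'}\rho_{T'}\le\alpha+\delta/2$ and $\sum_iv_i\le\delta/2$.

(c) $\mathbb P(E_Q\mid\mathcal G)<q^{3^d}$.

Soundness depends only on $\zeta$ and the randomness in $Q^{+2R}$. We claim that a block outside $\mathcal Z(\zeta)$ is sound w.o.p. By locality, we may work on the torus obtained from $Q^{+3R}$, where Proposition 5.4 applies.

The expected number of ring paths from a site that meet $j$ rings within time $t$ is at most $(Ct)^j/j!$. This and a Poisson tail bound give (a). It also shows that w.o.p. no ring path meets more than $\lambda$ rings in a unit interval. Proposition 5.4 and Markov's inequality give (c).

For (b), take $j$ backward paths that are independent given the ring times. They form a Markov chain in dimension $dj$ with symmetric rates, at least $2^{-j}$ between neighbours. Nash's bound gives $\mathbb E[\mathsf K_{T-r}(x,y)^j]\le C_j(1+r)^{-dj/2}$ on $\mathbb Z^d$, and w.o.p. no ring path wraps around the torus. Also $\max_y\mathsf K_{T-r}(x,y)$ is nonincreasing in $r$. So w.o.p.
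$$\mathsf K_{T-r}(x,y)\le\varepsilon^{-\kappa}(1+r)^{-d/2}\qquad\text{for all }x,y\text{ and }r\le T-T'.$$

The vector $\mathsf K_{T'}(x,\cdot)$ is independent of $\rho_{T'}$. Thus (5.6) with $s=\varepsilon^{\kappa-1}$ gives, w.o.p.,
$$\mathsf K_{T'}\rho_{T'}(x)-\alpha\le2\varepsilon+2\lambda\varepsilon^{(1-\kappa)d/4}.$$
By double stochasticity, $\|\bar h_i\|_2\le Cw_*\varepsilon^{-\kappa/2}(1+T-t_i)^{-d/4}$. The sum of $\bar h_i(x)$ over a unit time interval is at most $C\lambda w_*$. Therefore
$$\sum_iv_i(x)\le C\lambda^2w_*^2\varepsilon^{-\kappa/2}\sum_{r=0}^{T-T'}(1+r)^{-d/4}\le\varepsilon^{\min(1,d/4)-3\kappa}.$$
For $\kappa$ small in terms of $\theta$ and $d$, both bounds are at most $\delta/2$. This proves the claim.

By (S), the unsound blocks outside $\mathcal Z(\zeta)$ are dominated by independent boxes of radius $25R$, each present with probability at most $q$.

**Step 3: ordering the updates.** Condition on $\mathcal G$, and fix a local increasing function $f$. Let $Q_1,\dots,Q_N$ be the sound blocks that meet its support, and let $U$ be their union. Declare all sites outside $U$ open, and restrict all vectors to $U$.

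Let the *batch* $I_j$ be the cone of $Q_j$ minus the cones of the earlier blocks. Process the batches in order, and each batch in time order. This respects all dependences between updates. For $i\in I_j$, the vector $\bar h_i$ is supported in $B^j=U\cap Q_j^{+R}$.

Fix a small constant $c_2$. Put $h_i=\mathsf K_{t_i}\Delta_i$ if update $i$ is regular and the sum of the earlier $h$'s in its batch has sup norm at most $c_2$. Otherwise put $h_i=0$. Each $h_i$ is centred given the seeds processed before it. Let $H_j=\sum_{I_j}h_i$ and $V_j=\sum_{I_j}v_i$.

Apply Lemma 2.2 to the events $E_{Q_j}$, with $m=3^d$ and with $X_j$ the seeds of batch $j$. Enlarge the resulting event $F_j$ to include the event that the cutoff $c_2$ is exceeded in batch $j$. Since $\sum_i\bar h_i(x)^2\le\delta$ on $U$, Azuma's inequality shows that still $\mathbb P(F_j\mid X_1,\dots,X_{j-1})\le Cq$. By (6.3),
$$\rho_T\le\alpha+\delta/2+\sum_jH_j\qquad\text{on }U\setminus\bigcup_{j:\,F_j\text{ occurs}}B^j.\tag{6.4}$$

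**Step 4: removing one batch at a time.** Let $F'_j$ be further independent events of probability $q'=CR^dq$. For $0\le j\le N$, sample a product configuration with means
$$\alpha+\delta/2+\sum_{i\le j}H_i+\sum_{i>j}V_i.$$
Then open each $B^i$ for which $i\le j$ and $F_i$ occurs, or $i>j$ and $F'_i$ occurs. Let $\Psi_j$ be the resulting mean of $f$. For small $c_2$, all these means, and the intermediate ones within a batch, lie in $[\alpha_0/2,1-\alpha_0/2]$.

We claim that $\Psi_j\le\Psi_{j-1}$. Condition on $X_1,\dots,X_{j-1}$, on the $F'_i$ with $i>j$, and on the configuration outside $B^j$. Let $g$ be the increase in $f$ caused by opening $B^j$. It is a nonnegative decreasing function of the product configuration on $B^j$, and we may assume it is nonzero. With $Z(p)=\pi_p(g)$ and $p=\alpha+\delta/2+\sum_{i<j}H_i+\sum_{i>j}V_i$, we must show that
$$\mathbb E\big[Z(p+H_j);F_j^c\big]\ge(1-q')Z(p+V_j).\tag{6.5}$$
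Applying Lemma 6.1 to each update of the batch gives
$$\mathbb E\log Z(p+H_j)\ge\log Z(p+V_j)-CR^{d+1}e^{-c\lambda^2}\ge\log Z(p+V_j)-q.$$
On the allowed range of means, $\log Z$ oscillates by at most $C|B^j|$. Conditioning on $F_j^c$ therefore changes its mean by at most $CR^dq$. Jensen's inequality gives (6.5).

By (6.4) and (b), $\mathbb E[\pi_{\rho_T}(f)\mid\mathcal G]\le\Psi_N\le\Psi_0$, and the means used in $\Psi_0$ are at most $\alpha+\delta$. Average over $\mathcal G$ and use the domination at the end of Step 2. Since $q+q'\le(25R)^{-K}$, the proposition follows. ∎

### 6.3 Large scales

It remains to dominate $\mathcal Z(\zeta)$ when $\zeta$ has law $\mu_{\alpha,\mathsf v}$. For $k\ge0$ put $\ell_k=\ell^{k+1}$, $T_k=2\ell_k^3$ and $R_k=\ell_k^4$. Tiles and blocks of level $k$ have sides $\ell_k$ and $R_k$. Let $\zeta_k$ be the stationary configuration at time $-(T_0+\dots+T_k)$. A tile of level $k$ is good if the average of $\zeta_k$ on it is within $2^{-k}\varepsilon$ of $\alpha$, and bad otherwise.

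Apply Lemma 5.1 to the original dynamics, with $w\equiv1$, $s=\ell_k^2$ and $\lambda=\ell_k^{1/8}$. From any initial configuration and at any time, the average over a tile of level $k$ is within $2\ell_k^{-3/8}$ of its mean, except with probability $2\exp(-c\ell_k^{1/8})$. Starting from the product measure and letting time tend to infinity gives the same bound for the probability that a tile of level $k$ is bad. So, almost surely, for each site there are only finitely many $k$ with a bad tile of level $k$ within distance $4R_k$.

For $k\ge1$, a block $Q$ of level $k$ has an *accident* if one of the following occurs.

- Between the times of $\zeta_{k-1}$ and $\zeta_k$, a backward ring path from $Q$ leaves $Q^{+R_k}$.
- All tiles of level $k$ in $Q^{+R_k}$ are good, but $Q$ contains a bad tile of level $k-1$.

Given the process up to the time of $\zeta_k$, an accident depends only on independent randomness in $Q^{+2R_k}$. If the tiles of level $k$ in $Q^{+R_k}$ are good, then $|P_{T_k}\zeta_k-\alpha|\le2^{-k}\varepsilon+C\ell_k^{-1/2}$ on $Q$. Moreover, $2\ell_{k-1}^{-3/8}+C\ell_k^{-1/2}\le2^{-k}\varepsilon$. So an accident has conditional probability at most $R_k^C\exp(-c\ell_k^{1/16})$.

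A bad tile of level $k-1$ either lies in a block of level $k$ with an accident, or is within distance $2R_k$ of a bad tile of level $k$. Iterating this alternative ends almost surely in an accident. Thus every site of $\mathcal Z(\zeta_0)$ is within distance $R_k$ of an accident of some level $k\ge1$.

Apply (S) to the levels $N,N-1,\dots,1$ in time order, and let $N\to\infty$. For small $\varepsilon$, this dominates $\mathcal Z(\zeta_0)$ by independent boxes of radii $25R_k$, $k\ge1$, present with probabilities at most $(25R_k)^{-K}$. Together with (5.2) and Proposition 6.2, it gives
$$\mu_{\alpha,\mathsf v}\preceq\omega_{\alpha+\delta}\cup\mathcal D(\lceil1/\varepsilon\rceil,K).$$
This proves Theorem 3, and with it Theorem 1. ∎
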